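\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Hn}{\mathbb{H}^n}
\newcommand*{\Dp}{\mathcal{D}^{1,p}(\mathbb{H}^n)}
\newcommand*{\lm}{\lambda_{\max}}
\newcommand*{\dist}{\operatorname{dist}}
\newcommand*{\ve}{\varepsilon}

\begin{document}

\title[Uniqueness and stability in Hyperbolic space]{Uniqueness and stability for a quasilinear elliptic equation in Hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive finite energy solutions of
\[
-\Delta_p^{\mathbb{H}^n}u-\lambda u^{p-1}=u^{q-1}\quad\text{in }\mathbb{H}^n
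\]
in the whole singular range $1<p<2$. For all $n\ge2$, $p<q\le p^\ast=\frac{np}{n-p}$ and $0\le\lambda<\left(\frac{n-1}{p}\right)^p$ there is at most one such solution up to isometries, and it is a nondegenerate extremal of the Poincar\'e--Sobolev inequality. We deduce that this inequality is stable in the gradient norm with the optimal exponent, and that the critical equation is solvable exactly when the best constant is smaller than the Euclidean one.
\end{abstract}

\maketitle

\section{Introduction}

Most applications of a sharp Sobolev inequality to blow up analysis or to stability require a complete list of the positive solutions of its Euler--Lagrange equation. Such a list is usually obtained in two stages: the solutions are shown to be radial, and the radial solution is shown to be unique. For the $p$-Laplacian on the real Hyperbolic space $(\Hn,g)$ the first stage was carried out by Dutta and Sandeep \cite{DS}. This article carries out the second stage for $1<p<2$.

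The problem is
\begin{align}\label{eq}
\begin{cases}
-\Delta_p^{\Hn}u-\lambda u^{p-1}=u^{q-1}\ \text{ in }\Hn,\\
u\ge0,\quad u\not\equiv0,\quad u\in\Dp,
\end{cases}
\end{align}
where $1<p<n$, $p<q\le p^\ast=\frac{np}{n-p}$ and $0\le\lambda<\lm=\left(\frac{n-1}{p}\right)^p$. The space $\Dp$ is the completion of $C_c^1(\Hn)$ in the norm $\|\nabla u\|_p$, and the equation is understood weakly. It is associated with the Poincar\'e--Sobolev inequality
\begin{align}\label{PS}
Q(u):=\int_{\Hn}\left(|\nabla u|^p-\lambda|u|^p\right)dV_g\ \ge\ S_{\lambda,q}\|u\|_q^p,\qquad u\in\Dp,
\end{align}
in which $S_{\lambda,q}>0$ denotes the best constant. We prove the following classification.

\begin{theorem}\label{main}
Let $n\ge2$, $1<p<2$, $p<q\le p^\ast$ and $0\le\lambda<\lm$. Then \eqref{eq} has at most one solution up to isometries of $\Hn$. If $U$ is a solution, then equality holds in \eqref{PS} exactly for the functions in
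\[
\mathcal M=\{c\,U\circ\tau:\ c\in\R,\ \tau\text{ an isometry of }\Hn\}.
\]
\end{theorem}

In $\R^n$ the positive finite energy solutions of $-\Delta_pu=u^{p^\ast-1}$ are radial by the work of Damascelli, Merch\'an, Montoro and Sciunzi \cite{DMMS}, V\'etois \cite{Vetois} and Sciunzi \cite{Sciunzi}; see \cite{CFR} for another proof. The second stage is then immediate, since the dilations of the Aubin--Talenti function take every possible value at the origin. Once a term $\lambda u^{p-1}$ is present, uniqueness of radial solutions becomes a separate problem. For Euclidean balls we refer to Adimurthi and Yadava \cite{AY} and to Erbe and Tang \cite{ET}.

In $\Hn$ the case $p=2$ is well understood. Mancini and Sandeep \cite{MS} proved uniqueness for $n\ge3$, and showed that the critical problem is solvable exactly when $n\ge4$ and $\lambda>\frac{n(n-2)}4$. Nondegeneracy is due to Ganguly and Sandeep \cite{GS}, and the stability of \eqref{PS} to Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM}.

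For $p\ne2$, symmetry and sharp decay were proved in \cite{DS}, together with existence when $q<p^\ast$, and when $q=p^\ast$ and $S_{\lambda,p^\ast}$ is smaller than the Euclidean Sobolev constant $S_p$. The two constants have been compared at $\lambda=\lm$ by Nguyen \cite{Nguyen}, by Do, Ganguly, Lam and Lu \cite{DGLL} and by Sarkar \cite{Sarkar}. These works leave uniqueness open, even among extremals, and \cite{DGLL} lists the classification of solutions among the tools which are missing for $p\ne2$.

The difficulty is already visible in the Pohozaev identity. When $p=2$ one can choose a Pohozaev function whose derivative is an explicit function of the radius times $u^2$. Uniqueness then follows from the sign changes of this explicit function, as in Kwong and Li \cite{KL}, in \cite{MS}, and in Shioji and Watanabe \cite{SW}. When $p\ne2$ the derivative contains both $u^p$ and $u|u'|^{p-1}$, with opposite signs in the critical case. Its sign therefore depends on the unknown solution.

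Our main new step is to use a Pohozaev function as a coordinate. Together with $-\tanh r\,u'/u$ it solves a planar system whose vector field, in the relevant quadrant, decreases with time in both components. Hence the past of a trajectory is a barrier for its future. This restricts the shape of the trajectory, and it lets us use the slope of the trajectory itself to control the linearized equation. The proof is then completed by a shooting argument in the tradition of Coffman \cite{Coffman} and Kwong \cite{Kwong}.

The classification has two consequences. The first is that the sufficient condition of \cite{DS} for solvability in the critical case is also necessary.

\begin{theorem}\label{exist}
Let $n\ge2$, $1<p<2$ and $q=p^\ast$. There is $\lambda_\ast\in[0,\lm]$ such that for $0\le\lambda<\lm$,
\[
\eqref{eq}\text{ has a solution}\iff S_{\lambda,p^\ast}<S_p\iff\lambda>\lambda_\ast .
\]
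Moreover $\lambda_\ast=0$ if and only if $n\ge p^2$.
\end{theorem}

Thus for $n\ge4$ and $1<p<2$ the problem \eqref{eq} has exactly one solution up to isometries, except when $\lambda=0$ and $q=p^\ast$, where it has none. The second consequence is sharp stability.

\begin{theorem}\label{stab}
Let $1<p<2$ and suppose that \eqref{eq} has a solution. Then there is $c=c(n,p,q,\lambda)>0$ such that
\begin{align}\label{stabineq}
\frac{Q(u)-S_{\lambda,q}\|u\|_q^p}{\|\nabla u\|_p^p}\ \ge\ c\inf_{V\in\mathcal M}\left(\frac{\|\nabla(u-V)\|_p}{\|\nabla u\|_p}\right)^2
\end{align}
for all $u\in\Dp\setminus\{0\}$. The exponent $2$ cannot be lowered.
\end{theorem}

In $\R^n$ the corresponding estimate is due to Bianchi and Egnell \cite{BE} for $p=2$ and to Figalli and Zhang \cite{FZ} for $1<p<2$. We follow their scheme of compactness and second order expansion. The Euclidean nondegeneracy (see Pistoia and Vaira \cite{PV}) rests on the explicit form of the extremal, while here it comes out of the proof of uniqueness. We do not treat $p>2$, and we do not compute $\lambda_\ast$ when $n<p^2$.

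The article is arranged as follows. Section-\ref{prelim} states what we use from \cite{DS} and sets up the shooting problem. Section-\ref{lin} contains the central estimate for the linearized equation, and Section-\ref{uniq} the proof of Theorem-\ref{main}. Nondegeneracy and Theorem-\ref{stab} are proved in Section-\ref{nondeg}, and Theorem-\ref{exist} in Section-\ref{existence}.

\section{Preliminaries}\label{prelim}

Notations: From now on $1<p<2$. Gradients, norms and balls refer to the metric $g$, and $(r,\theta)$ are geodesic polar coordinates about a point $O$. We put
\[
m=p-1\in(0,1),\qquad p'=\frac pm>2,\qquad \gamma=\frac{q-p}{p}.
\]
On $[0,\infty)$ the function $f(y)=y^m(n-1-my)$ increases up to its maximum $f(\frac{n-1}p)=\lm$ and then decreases. So $f=\lambda$ has two roots $0\le\beta<\frac{n-1}p<\alpha$. We set
\[
\nu=p\alpha-(n-1)>0 .
\]
By the Poincar\'e inequality $\Dp=W^{1,p}(\Hn)$, and $Q(u)$ is comparable to $\|\nabla u\|_p^p$. We also recall that $S_{0,p^\ast}=S_p$. The following facts are Theorems 1.1, 6.2, 6.3 and 6.5 of \cite{DS}; the attainment in (ii) is shown in the proof of Theorem 6.2 there.

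\begin{theorem}[\cite{DS}]\label{DSthm}\
\begin{enumerate}[(i)]
\item Every solution of \eqref{eq} is radial about some point. Its profile $U\in C^1([0,\infty))$ is positive, decreasing and smooth for $r>0$. It satisfies $U'(0)=0$, $U\approx e^{-\alpha r}$, and $U'/U\to-\alpha$ as $r\to\infty$.
\item If $q<p^\ast$, then $S_{\lambda,q}$ is attained.
\item If $q=p^\ast$, then \eqref{eq} has a solution when $S_{\lambda,p^\ast}<S_p$, and has none when $\lambda=0$.
\end{enumerate}
\end{theorem}

For a positive decreasing radial function $u$ let
\[
y=-\frac{u'}{u},\qquad w=y^m,\qquad z=u^{q-p}.
\]
The radial equation with $u'(0)=0$ becomes
\begin{align}\label{ode}
\begin{cases}
w'=myw-(n-1)\coth r\;w+\lambda+z,& w(0)=0,\\
z'=-p\gamma yz,& z(0)=d>0 .
\end{cases}
\end{align}
In integral form this reads
\[
w=(\sinh r)^{1-n}\int_0^r(\sinh t)^{n-1}\big(m|w|^{p'}+\lambda+z\big)dt,\qquad z=d\exp\Big(-p\gamma\int_0^r|w|^{1/m}dt\Big).
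\]
The nonlinearities are $C^1$ because $m<1$. By the contraction principle there is a unique maximal solution, which is continuous in $(d,\lambda,q)$ and $C^1$ in $d$. As $r\to0$,
\begin{align}\label{origin}
\frac wr\to\frac{\lambda+d}{n},\qquad \frac{\partial_dw}{r}\to\frac1n,\qquad \partial_dz\to1 .
\end{align}
Since $w'>0$ at any zero of $w$, we have $w>0$ for $r>0$. In particular the solution is real analytic for $r>0$.

Let $I_+$ be the set of $d$ for which $w$ blows up at a finite radius. Let $I_0$ and $I_-$ be the sets of $d$ for which the solution is global and $y\to\alpha$, respectively $y\to\beta$. By Theorem-\ref{DSthm}(i), and because $\nu>0$, the solutions of \eqref{eq} centred at $O$ correspond exactly to the points of $I_0$.

\begin{lemma}\label{sets}
The sets $I_-,I_0,I_+$ partition $(0,\infty)$. The conditions $d\in I_+$ and $d\in I_-$ are open in $(d,\lambda,q)$. Moreover $d\in I_-$ if and only if
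\begin{align}\label{slow}
y(R)<\tfrac{n-1}{p}\quad\text{and}\quad z(R)<\lm-\lambda\quad\text{for some }R\ge0 .
\end{align}
\end{lemma}

\begin{proof}
If $my(R)>2(n-1)\coth R$ for some $R$, then $w'\ge\frac m2w^{p'}$ for $r\ge R$, and $w$ blows up. Conversely, this inequality holds at some $R$ if $w$ blows up. So $d\in I_+$ is an open condition, and $y$ is bounded when $d\notin I_+$.

Let $d\notin I_+$. If $\inf z>0$, the first equation in \eqref{ode} gives $\liminf_{r\to\infty}y>0$, and the second gives $z\to0$, which is absurd. Hence $z\to0$ and $w'=\lambda-f(y)+o(1)$. For large $r$, a level other than $\alpha$ or $\beta$ can be crossed by $y$ in one direction only. So $y$ converges, and its limit is $\alpha$ or $\beta$.

If \eqref{slow} holds, then $w'<0$ whenever $r>R$ and $y=\frac{n-1}p$. Thus $y$ stays below $\frac{n-1}p$ and $d\in I_-$. The converse is clear, and \eqref{slow} is an open condition.
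\end{proof}

\section{Estimate for the linearized equation}\label{lin}

Throughout this section we fix $d\in I_0$. Our aim is the following estimate.

\begin{theorem}\label{key}
We have $\partial_dw>0$ for all $r>0$, and
\[
\liminf_{r\to\infty}\frac{\partial_dz}{\partial_dw}\ge-\nu-\gamma\alpha .
\]
\end{theorem}

The decaying direction of the linearization of \eqref{ode} at infinity has the smaller slope $-\nu-p\gamma\alpha$. So the estimate will force $\partial_dw$ to grow.

\subsection{Reduction to a planar system}
Define the constants
\[
a=p+m\gamma=q-\gamma,\qquad k=\frac{(n-1)q}{a},\qquad \kappa=k-(n-1)=\frac{(n-1)\gamma}{a},\qquad \mu=\gamma\lambda .
\]
Then $\gamma k=\kappa q$ and $0<\kappa\le1$, with $\kappa=1$ exactly when $q=p^\ast$. We introduce the variables
\[
s=\log\sinh r,\qquad T=\tanh r,\qquad X=Ty,\qquad P=\lambda+z+\frac{mq}{p}\,y^p-k\coth r\;w,
\]
and denote $\frac d{ds}=T\frac d{dr}$ by a dot. The choice of $P$ comes from the Pohozaev function
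\[
(\sinh r)^k\left[\frac mp|u'|^p+\frac\lambda pu^p+\frac1qu^q-\frac kq\coth r\;u|u'|^{m}\right]=\frac1q(\sinh r)^ku^p(P+\mu).
\]

\begin{lemma}\label{planar}
We have $\dot X=G(X,P,s)$ and $\dot P=F(X,P,s)$, where
\begin{align*}
G&=\Big(\frac\kappa m+1-T^2\Big)X-\gamma X^2+\frac1mT^pPX^{1-m},\\
F&=(pX-k)P+p\mu X-kE(s)X^m,\qquad E(s)=T^{2-p}-(1-\kappa)T^{-p}.
\end{align*}
In the half-plane $X>0$ the partial derivatives satisfy
\begin{align}\label{mono}
F_s<0,\qquad G_P>0,\qquad\text{and}\qquad G_s<0\ \text{ where }P\le0 .
\end{align}
\end{lemma}

\begin{proof}
Write $c=\coth r$. Since $z=P-\lambda-m(1+\gamma)yw+kcw$, the first equation in \eqref{ode} is
\[
w'=P-m\gamma yw+\kappa cw .
\]
Together with $\dot X/X=\frac{Tw'}{mw}+1-T^2$ this gives $\dot X=G$. Next,
\[
P'=-p\gamma yz+(qy-kc)w'+k(c^2-1)w .
\]
Insert the above expressions for $z$ and $w'$. The terms in $y^2w$ cancel because $q=p(1+\gamma)$, and those in $cyw$ cancel because $\gamma k=\kappa q$. What remains is
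\begin{align}\label{Pprime}
P'=(py-kc)P+p\mu y-k\big(1-(1-\kappa)c^2\big)w,
\end{align}
that is, $\dot P=F$. Finally \eqref{mono} follows from $\dot T>0$, $p<2$ and $\kappa\le1$.
\end{proof}

We write $s=\infty$ for $T=1$. When their arguments are omitted, $F$, $G$ and their derivatives are evaluated along the trajectory.

\begin{lemma}\label{ends}\
\begin{enumerate}[(i)]
\item As $s\to-\infty$,
\[
X\to0,\qquad P\to\frac{(1-\kappa)(\lambda+d)}n,\qquad T^pPX^{-m}\to1-\kappa,\qquad \frac{\dot X}{X}\to p' .
\]
If $\kappa=1$, then $\dot P\to0$, and both $P$ and $\dot P$ are negative near $-\infty$.
\item As $s\to\infty$, $(X,P)\to(\alpha,P_\infty)$, where $P_\infty=\alpha^m(m\gamma\alpha-\kappa)$. Both $F$ and $G$ vanish at $(\alpha,P_\infty,\infty)$, and
\begin{align}\label{limit}
aP_\infty+p(2-p)\mu>0,\qquad F_X(\alpha,P_\infty,\infty)>0 .
\end{align}
\item If $P(t)\le0$ for some $t$, then $F(\cdot,\cdot,s)$ is convex in $X$ for every $s\ge t$.
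\end{enumerate}
\end{lemma}

\begin{proof}
(i) The limits follow from \eqref{origin} and $T^pX^{-m}=T/w$. If $\kappa=1$, then $k=n$ and $EX^m=Tw$. As $X=O(e^{p's})$ and $p'>2$, we get
\[
\dot P+(n+o(1))P=-(\lambda+d+o(1))e^{2s}.
\]
Since $P$ is bounded, integration from $-\infty$ gives $P\sim-\frac{\lambda+d}{n+2}e^{2s}$, and then $\dot P\sim2P$.

(ii) The limit follows from $y\to\alpha$, $z\to0$ and $\lambda=f(\alpha)$. The last relation also gives $P_\infty+\mu=\frac{mq}{p}\kappa\alpha^m$. Substitution shows that $F=G=0$ at the limit, and that
\begin{align*}
aP_\infty+p(2-p)\mu&=\gamma m^2\alpha^m\big((p+\gamma)\alpha-(n-1)\big),\\
F_X(\alpha,P_\infty,\infty)&=m\kappa q\,\alpha^{m-1}\Big(\alpha-\frac{n-1}{a}\Big).
\end{align*}
Both are positive because $\alpha>\frac{n-1}p$.

(iii) We have to show that $E(s)\ge0$, which is obvious if $\kappa=1$. If $\kappa<1$, then $P$ is positive near $-\infty$, and at its first zero $p\mu X-kEX^m=\dot P\le0$. So $E\ge0$ at that time, and $E$ is increasing.
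\end{proof}

\subsection{Shape of the trajectory}
Let
\[
D=\{s\in\R:\ P(s)\le0,\ \dot P(s)\le0\},\qquad \bar s=\inf\{s\in D:\ \dot X(s)\le0\},
\]
with $\inf\emptyset=\infty$. By Lemma-\ref{ends}(i) we have $\bar s>-\infty$. If $P$ is constant, then it is positive and the next two lemmas are vacuous. Otherwise the zeros of $P$ and of $\dot P$ are isolated, by analyticity.

\begin{lemma}\label{rising}
Let $s\le\bar s$ be finite. Suppose that $P(s)<0$ and that $\dot P\ge0$ on some interval $(s-\delta,s)$. Then $F_X>0$ at time $s$.
\end{lemma}

\begin{proof}
Let $[t_0,s]$ be the largest interval ending at $s$ on which $\dot P\ge0$. On it $P\le P(s)<0$, so $t_0$ is finite by Lemma-\ref{ends}(i). We have $\dot P(t_0)=0$ and $\ddot P(t_0)\ge0$. Also $\dot X(t_0)>0$, since $t_0\in D$ and $t_0<\bar s$. At time $t_0$ we therefore get $F_X\dot X=\ddot P-F_s>0$, and so $F_X>0$.

Now let $t\in(t_0,s]$, and let $\tau\le t_0$ be the first time at which $P$ takes the value $P(t)$. By \eqref{mono},
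\[
F(X(\tau),P(t),t)<\dot P(\tau)\le0\le\dot P(t)=F(X(t),P(t),t).
\]
So $X(t)$ is not a minimum point of the convex function $F(\cdot,P(t),t)$. Hence $F_X$ does not vanish on $(t_0,s]$, and it stays positive.
\end{proof}

\begin{lemma}\label{trap}
If $\bar s<\infty$, then $P\ge P_\infty$ on $[\bar s,\infty)$.
\end{lemma}

\begin{proof}
We order the $(X,P)$ plane componentwise. The idea is to enclose the future of the trajectory by a curve built from its past.

\textbf{Step-I:} Let $s_0$ be the last zero of $P$ in $(-\infty,\bar s]$. If there is none, then $\kappa=1$; we then put $s_0=-\infty$ and $(X,P)(s_0)=(0,0)$. Consider
\[
\Sigma=\{s\in[s_0,\bar s]:\ P(s)\ge P(t)\text{ for all }t\in[s,\bar s]\}.
\]
This set contains $s_0$ and $\bar s$, and its finite points belong to $D$. It is a finite union of closed intervals, some of which may be points. On each of them $P$ is nonincreasing, and $X$ is nondecreasing by the definition of $\bar s$.

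Let $(t_1,t_2)$ be a gap between two of these intervals. Then $P(t_1)=P(t_2)=:h<0$ and $P<h$ in the gap. Hence $\dot P>0$ just to the left of $t_2$, and $\dot P(t_2)=0$. By Lemma-\ref{rising} the convex function $F(\cdot,h,t_2)$ vanishes at $X(t_2)$ with positive slope. By \eqref{mono} it is negative at $X(t_1)$. It follows that $X(t_1)<X(t_2)$, and that
\[
F(\cdot,h,s)\le0\quad\text{on }[X(t_1),X(t_2)]\text{ for all }s\ge\bar s .
\]
If $s_0$ is finite, convexity and $F(0,0,s)=0$ give in the same way $F(\cdot,0,s)\le0$ on $[0,X(s_0)]$ for $s\ge\bar s$.

Let $\Gamma$ be the curve made of the following pieces: the horizontal segment from $(0,0)$ to $(X(s_0),0)$; the arcs of the trajectory over $\Sigma$, joined across the gaps by horizontal segments; and the vertical half-line below $(X,P)(\bar s)$. Along $\Gamma$ the first coordinate is nondecreasing and the second is nonincreasing. Put
\[
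\mathcal T=\{\zeta\in(0,\infty)\times\R:\ \zeta\le\zeta'\text{ for some }\zeta'\in\Gamma\}.
\]
This set is closed in the half-plane $X>0$, and its boundary there lies on $\Gamma$.

\textbf{Step-II:} We claim that the trajectory stays in $\mathcal T$ for $s\ge\bar s$. Fix $s\ge\bar s$ and a point $\zeta\in\Gamma$ in the half-plane. We look for a vector $e$ such that
\[
(G,F)(\zeta,s)\le e\qquad\text{and}\qquad \dist(\zeta+\ve e,\Gamma)=o(\ve)\ \text{ as }\ve\downarrow0 .
\]
If $\zeta=(X,P)(t)$ lies on one of the arcs and is not its last point, take $e=(\dot X,\dot P)(t)$ and use \eqref{mono}. If $\zeta$ lies on a horizontal segment and is not its last point, take $e=(G(\zeta,s),0)$ and use Step-I. If $\zeta=(X,P)(\bar s)$, take $e=0$. If $\zeta$ lies lower on the vertical half-line, then $G(\zeta,s)\le\dot X(\bar s)\le0$ by \eqref{mono}, and we take $e=(0,F(\zeta,s))$.

Since $\mathcal T$ is preserved when either coordinate is decreased within the half-plane, we obtain
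\[
\dist\big(\zeta+\ve(G,F)(\zeta,s),\mathcal T\big)=o(\ve).
\]
By Nagumo's theorem \cite{Nagumo}, a relatively closed set whose boundary points have this property is forward invariant under a $C^1$ vector field. This proves the claim.

\textbf{Step-III:} By Step-II the limit $(\alpha,P_\infty)$ belongs to $\mathcal T$. Hence $P_\infty\le0$, and at some time $t\in\Sigma$ the trajectory lies in the quadrant
\[
\mathcal Q=\{X\ge\alpha,\ P\ge P_\infty\}.
\]
The function $F(\cdot,P_\infty,\infty)$ is convex, because $E(\infty)=\kappa>0$. So \eqref{mono} and Lemma-\ref{ends}(ii) give
\begin{align*}
F(X,P_\infty,s)&>F(X,P_\infty,\infty)\ge0&&\text{for }X\ge\alpha,\\
G(\alpha,P,s)&\ge G(\alpha,P_\infty,s)>G(\alpha,P_\infty,\infty)=0&&\text{for }P\ge P_\infty .
\end{align*}
Thus the trajectory never leaves $\mathcal Q$ after time $t$. As $t\le\bar s$, the lemma follows.
\end{proof}

\subsection{Proof of the estimate}
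Put $\xi=\partial_dX$ and $\pi=\partial_dP$, so that
\begin{align}\label{xipi}
\xi=\frac{X\,\partial_dw}{mw},\qquad \pi=\partial_dz+(qy-k\coth r)\,\partial_dw .
\end{align}
They solve $\dot\xi=G_X\xi+G_P\pi$ and $\dot\pi=F_X\xi+F_P\pi$. For any differentiable function $b(s)$, the combination $\omega=\pi-b\xi$ therefore satisfies
\begin{align}\label{omega}
\dot\xi=(G_X+bG_P)\xi+G_P\,\omega,\qquad \dot\omega=(F_P-bG_P)\omega+\mathcal R[b]\,\xi,
\end{align}
where
\[
\mathcal R[b]=F_X+(F_P-G_X)b-G_Pb^2-\dot b .
\]
We need a function $b$ with $\mathcal R[b]\ge0$, and we will piece it together from three candidates.

\begin{lemma}\label{barriers}
We have
\[
\mathcal R[0]=F_X,\qquad \mathcal R\Big[\frac{mP}{X}\Big]=aP+p(2-p)\mu .
\]
Where $\dot X\ne0$, the slope $b=\dot P/\dot X$ satisfies $\mathcal R[b]=(bG_s-F_s)/\dot X$.
\end{lemma}

\begin{proof}
The first identity is clear. For $b=mP/X$ we have $\dot b=(mF-bG)/X$, so
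\[
\mathcal R[b]=\Big[F_X-\frac mX(F-PF_P)\Big]+b\Big[\frac GX-G_X-bG_P\Big].
\]
The first bracket equals $pP+p(2-p)\mu$ and the second equals $\gamma X$. For $b=F/G$, use $\dot F=F_XG+F_PF+F_s$ and $\dot G=G_XG+G_PF+G_s$.
\end{proof}

The choice $b=0$ is the linearized form of the comparison of Pohozaev functions in \cite{KL,SW}. The choice $b=mP/X$ amounts to testing the linearized equation with $u^{q/p}$, and is suggested by the Obata type identities used in \cite{CFR}. The third choice is what allows us to pass between these two.

\begin{proof}[Proof of Theorem-\ref{key}]
\textbf{Step-I:} We first choose a time $s_\ast\in[-\infty,\infty)$, with $s_\ast\le\bar s$, such that
\begin{align}\label{late}
aP+p(2-p)\mu>0\quad\text{on }(s_\ast,\infty).
\end{align}
If $\bar s<\infty$, let $s_\ast$ be the left end of the component of $D$ containing $\bar s$. If $\bar s=\infty$ and $D$ contains a half-line $[t,\infty)$, let $s_\ast$ be the left end of the component containing it. In both cases $P$ is nonincreasing on that component, so $P\ge P_\infty$ on $(s_\ast,\infty)$; in the first case this uses Lemma-\ref{trap}. Then \eqref{late} follows from \eqref{limit}. In the remaining case \eqref{limit} allows us to take any sufficiently large $s_\ast\notin D$. In all cases, if $s_\ast$ is finite, the points just to its left are not in $D$.

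\textbf{Step-II:} Outside a finite set of times define
\[
b=\begin{cases}
mP/X&\text{if }s>s_\ast\text{ or }P>0,\\
\dot P/\dot X&\text{if }s<s_\ast,\ P<0,\ \dot P<0,\\
0&\text{if }s<s_\ast,\ P<0,\ \dot P>0 .
\end{cases}
\]
By Lemma-\ref{barriers} we have $\mathcal R[b]\ge0$. In the first case this follows from \eqref{late} or from $P>0$. In the second it follows from \eqref{mono}, since $\dot X>0$ and $b<0$ there. In the third it is Lemma-\ref{rising}.

The function $b$ has finite one-sided limits, and it can only jump downwards. Indeed, at a time $s<s_\ast$ with $P=0$, the left limit is $0$ and the right limit is nonpositive. At a time $s<s_\ast$ with $P<0$ and $\dot P=0$, we have $\dot X>0$ and both limits are $0$. At $s_\ast$ the left limit is $m\max(P,0)/X$ and the right limit is $mP/X$.

\textbf{Step-III:} Near $-\infty$, either $b=mP/X$, or $\kappa=1$ and $b=\dot P/\dot X$. In both cases \eqref{origin}, \eqref{xipi} and Lemma-\ref{ends}(i) show that $\xi>0$, that $\omega$ is bounded, and that
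\[
F_P-bG_P\to-k-(1-\kappa)=-n\quad\text{as }s\to-\infty .
\]
If $\omega$ were negative at a very early time, \eqref{omega} would force $\omega\to-\infty$ as $s\to-\infty$. Hence $\omega\ge0$ near $-\infty$.

As long as $\xi>0$, the inequality $\omega\ge0$ is preserved by the second equation in \eqref{omega} and by the jumps of $b$. As long as $\omega\ge0$, the first equation prevents $\xi$ from vanishing. So $\xi>0$ and $\omega\ge0$ for all $s$. In particular $\partial_dw>0$. For $s>s_\ast$ the inequality $\omega\ge0$ reads
\[
\frac{\partial_dz}{\partial_dw}\ge\frac Pw+k\coth r-qy,
\]
and the right hand side tends to $m\gamma\alpha+n-1-q\alpha=-\nu-\gamma\alpha$.
\end{proof}

\section{Proof of uniqueness}\label{uniq}

Fix a number $\Lambda$ with $\nu+\gamma\alpha<\Lambda<\nu+p\gamma\alpha$. We need an elementary lemma on linear systems.

\begin{lemma}\label{riccati}
There is $\eta>0$ with the following property. Let
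\[
W'=b_1W+Z,\qquad Z'=-b_2Z-b_3W
\]
on an interval starting at $R$, where $|b_1-\nu|+|b_2-p\gamma\alpha|+|b_3|\le\eta$. If $W(R)>0$ and $Z(R)>-\Lambda W(R)$, then $W>0$ on the interval. If the interval is $[R,\infty)$, then $W\ge ce^{\nu r/2}$ for some $c>0$.
\end{lemma}

\begin{proof}
While $W>0$, the ratio $\Omega=Z/W$ solves $\Omega'=-\Omega(\Omega+b_1+b_2)-b_3$. For small $\eta\le\nu/4$, the right hand side is at least a positive constant whenever $\Omega\in[-\Lambda,-\nu/4]$. So $\Omega$ stays above $-\Lambda$, and after a bounded time it stays above $-\nu/4$. The claims follow from $W'/W=b_1+\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem-\ref{main}]
\textbf{Step-I:} Let $d_0\in I_0$. We show that every $d$ close to $d_0$ lies in $I_+$ if $d>d_0$, and in $I_-$ if $d<d_0$. Denote the solution with initial value $d_0$ by $(w_0,z_0)$. The quotients
\[
W=\frac{w-w_0}{d-d_0},\qquad Z=\frac{z-z_0}{d-d_0}
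\]
solve the system of Lemma-\ref{riccati} with
\[
b_1=m\frac{w^{p'}-w_0^{p'}}{w-w_0}-(n-1)\coth r,\qquad b_2=p\gamma y,\qquad b_3=p\gamma z_0\frac{y-y_0}{w-w_0},
\]
where the quotients are read as derivatives when $w=w_0$. Choose $\delta\in(0,\alpha-\beta)$ small and then $R$ large, so that the following hold for $r\ge R$.
\begin{enumerate}[(a)]
\item $|y_0-\alpha|<\delta$, and the coefficients satisfy the bound of Lemma-\ref{riccati} whenever $|y-\alpha|\le\delta$.
\item If $0<z\le2z_0(R)$, the right hand side of the first equation in \eqref{ode} is positive at $y=\alpha+\delta$ and negative at $y=\alpha-\delta$.
\item At $d=d_0$ we have $\partial_dw>0$ and $\partial_dz>-\Lambda\,\partial_dw$.
\end{enumerate}
Here (c) is possible by Theorem-\ref{key}.

For $d$ close to $d_0$ we have $|y(R)-\alpha|<\delta$ and $z(R)\le2z_0(R)$, and by (c) the initial conditions of Lemma-\ref{riccati} hold. If $|y-\alpha|<\delta$ for all $r\ge R$, then $W$ would be bounded, contrary to that lemma. So there is a first $r>R$ with $|y-\alpha|=\delta$, and $W>0$ there. If $d>d_0$, this means $y=\alpha+\delta$. By (b), $y$ remains above this level, so $d\in I_+$ by Lemma-\ref{sets}. If $d<d_0$, then $y$ reaches $\alpha-\delta$ and remains below it, so $d\in I_-$.

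\textbf{Step-II:} By Lemma-\ref{sets} and Step-I the set $I_0$ is closed in $(0,\infty)$ and discrete. If it had two points, it would have two consecutive points $d_1<d_2$. The interval $(d_1,d_2)$ would be covered by the disjoint open sets $I_+$ and $I_-$, and by Step-I it would meet both. This is impossible. So $I_0$ has at most one point, and uniqueness follows from Theorem-\ref{DSthm}(i).

We note a consequence. If $I_0=\{d_0\}$, then $d_0\pm\ve\in I_\pm$ for small $\ve>0$. This remains true for all admissible $(\lambda',q')$ close to $(\lambda,q)$, and by connectedness $I_0$ then has a point in $(d_0-\ve,d_0+\ve)$. Thus the set of parameters for which \eqref{eq} is solvable is relatively open, and $d_0$ is continuous on it.

\textbf{Step-III:} If $u$ is an extremal of \eqref{PS}, then a multiple of $|u|$ solves \eqref{eq}. Hence $|u|$ is continuous and positive, $u$ has constant sign, and $u\in\mathcal M$. It remains to see that the solution $U$ is an extremal. For $q<p^\ast$ this follows from Theorem-\ref{DSthm}(ii), and then $\|U\|_q^{q-p}=S_{\lambda,q}$.

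Let $q=p^\ast$. By Step-II the subcritical solutions $U_{q'}$ with the same centre converge pointwise to $U$ as $q'\uparrow p^\ast$. Using a fixed test function we see that $\limsup S_{\lambda,q'}\le S_{\lambda,p^\ast}$. So Fatou's lemma gives $\|U\|_{p^\ast}^{p^\ast-p}\le S_{\lambda,p^\ast}$. Since $Q(U)=\|U\|_{p^\ast}^{p^\ast}$, the function $U$ is an extremal.
\end{proof}

\section{Nondegeneracy and stability}\label{nondeg}

Let $U$ be the solution of \eqref{eq} centred at $O$, and let $y=-U'/U$, a bounded function. Put $K=\int U^q\,dV_g$ and $d\sigma=K^{-1}U^qdV_g$, and write $\bar h=\int h\,d\sigma$. Define
\[
\mathcal E(h)=\int_{\Hn}U^py^{p-2}\left(|\nabla h|^2+(p-2)(\partial_rh)^2\right)dV_g .
\]
The quadratic form of the linearization of \eqref{eq} at $U$, evaluated on $Uh$, is $\mathcal E(h)-(q-p)\int U^qh^2\,dV_g$. The derivatives of $U$ along the Hyperbolic translations are $\pm Uy\theta_i$, $1\le i\le n$.

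\begin{theorem}\label{gap}
Let $h\in H^1_{\mathrm{loc}}(\Hn\setminus\{O\})\cap L^2(d\sigma)$. Then
\[
\mathcal E(h)\ge(q-p)\int_{\Hn}U^q(h-\bar h)^2\,dV_g ,
\]
with equality exactly when $h$ is a linear combination of $1,y\theta_1,\dots,y\theta_n$.
\end{theorem}

\begin{proof}
We may assume $\mathcal E(h)<\infty$, and treat each spherical harmonic component separately. Put $\rho=(\sinh r)^{n-1}U^p$, $A=m\rho y^{p-2}$ and $M=\rho z$. Then $A\approx e^{-\nu r}$ for $r\ge1$. Differentiating the first equation in \eqref{ode} with respect to $d$ and to $r$, we find
\[
-(A\varphi')'=(q-p)M\varphi,\qquad -(Ay')'+\frac{(n-1)A}{m\sinh^2r}\,y=(q-p)My,
\]
where $\varphi=\partial_d\log u$. We use the following identity, valid wherever $\psi\ne0$:
\begin{align}\label{jacobi}
A(v')^2+\frac{(A\psi')'}{\psi}v^2=A\psi^2\Big(\Big(\frac v\psi\Big)'\Big)^2+\Big(Av^2\frac{\psi'}{\psi}\Big)' .
\end{align}

\textbf{Case-1:} $h$ is radial. We have $\varphi(0)>0$, and $\varphi'=-\partial_dy<0$ by Theorem-\ref{key}. Lemma-\ref{riccati}, applied to $(\partial_dw,\partial_dz)$, gives $|\varphi'|\ge ce^{\nu r/2}$ for large $r$. So $\varphi$ has exactly one zero $r_0$, and $\int_{r_0}^\infty A(\varphi')^2dr=\infty$.

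Integrate \eqref{jacobi} with $\psi=\varphi$ and $v=h-h(r_0)$ on both sides of $r_0$. The boundary terms at $r_0$ vanish because $v^2=o(|r-r_0|)$. Those near $0$ and $\infty$ are nonnegative, because $\varphi'/\varphi$ is negative near $0$ and positive near $\infty$. Hence
\[
\int_0^\infty A(h')^2dr\ge(q-p)\int_0^\infty Mv^2dr\ge(q-p)\int_0^\infty M(h-\bar h)^2dr .
\]
In case of equality, $v$ is a multiple of $\varphi$ on each side of $r_0$, and $\bar v=0$. Finiteness of the energy forces $v=0$ for $r>r_0$. Then $\bar v=0$ forces $v\equiv0$.

\textbf{Case-2:} $h=v(r)Y(\theta)$, where $Y$ is a normalized spherical harmonic of degree $\ell\ge1$. Then
\[
\mathcal E(h)=\int_0^\infty A\Big((v')^2+\frac{\ell(\ell+n-2)}{m\sinh^2r}v^2\Big)dr .
\]
Integrate \eqref{jacobi} with $\psi=y$. Near $0$ we have $y'/y=O(1/r)$ and $\int_0^1Av^2r^{-2}dr<\infty$, so the boundary term tends to zero along a sequence. Near $\infty$ the ratio $y'/y$ is bounded, and $Av^2\to0$ because
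\[
|v(r)|\le|v(R)|+Ce^{\nu r/2}\Big(\int_R^\infty A(v')^2dt\Big)^{1/2}\quad\text{for }r\ge R\ge1 .
\]
As $\ell(\ell+n-2)\ge n-1$, the inequality follows. For $v\not\equiv0$, equality holds exactly when $\ell=1$ and $v$ is a multiple of $y$.
\end{proof}

\begin{remark}
If $Uh$ solves the linearized equation in the energy space of Theorem-\ref{gap}, then testing with $U$ and with $Uh$ gives $\bar h=0$ and equality in the theorem. So the kernel of the linearized operator is spanned by the $n$ derivatives of $U$ along the translations.
\end{remark}

The next lemma is a standard instance of concentration compactness \cite{Lions}.

\begin{lemma}\label{compact}
Let $q<p^\ast$, or let $q=p^\ast$ and $S_{\lambda,p^\ast}<S_p$. If $\|u_j\|_q=1$ and $Q(u_j)\to S_{\lambda,q}$, then a subsequence converges in $\Dp$ after composition with isometries.
\end{lemma}

\begin{proof}
By Ekeland's principle we may assume, after a change which is $o(1)$ in $\Dp$, that $u_j$ is a Palais--Smale sequence. Fix $t\in(p,p^\ast)$, with $t=q$ if $q<p^\ast$. A covering by unit balls with bounded overlap gives
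\[
\|u_j\|_t^t\le C\sup_{x\in\Hn}\|u_j\|_{L^t(B_1(x))}^{t-p}.
\]
We claim that no subsequence tends to $0$ in $L^t$. This is clear if $q<p^\ast$. If $q=p^\ast$ and $u_j\to0$ in $L^t$, put $v_j=\min(|u_j|,1)$. Then $v_j\to0$ in $L^{p^\ast}$, and
\[
Q(u_j)\ge Q(v_j)+\|\nabla(|u_j|-v_j)\|_p^p-\lambda\|u_j\|_t^t\ge S_p+o(1),
\]
which is a contradiction. So, after applying isometries, a subsequence converges weakly to some $u\ne0$.

By the theorem of Boccardo and Murat \cite{BM} we may assume $\nabla u_j\to\nabla u$ a.e. With $\vartheta=\|u\|_q^q\in(0,1]$, the Brezis--Lieb lemma \cite{BL} yields
\[
S_{\lambda,q}=Q(u)+\lim Q(u_j-u)\ge S_{\lambda,q}\big(\vartheta^{p/q}+(1-\vartheta)^{p/q}\big).
\]
Hence $\vartheta=1$ and $Q(u_j-u)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem-\ref{stab}]
Lemma-\ref{compact} applies by Theorem-\ref{exist}, whose proof in Section-\ref{existence} does not use the present section. Write $\delta(u)=Q(u)-S_{\lambda,q}\|u\|_q^p$.

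\textbf{Step-I:} For $u=Uv\in\Dp$ let $B=v\nabla\log U$, and consider the Picone form (see \cite{AH})
\[
L(v)=|B+\nabla v|^p-|B|^p-p|B|^{p-2}B\cdot\nabla v .
\]
Since $p<2$ and $y$ is bounded, Taylor's formula gives
\begin{align}\label{Llower}
L(v)\ge c\,|\nabla v|^2(|v|+|\nabla v|)^{p-2}.
\end{align}
Test \eqref{eq} with $U|v|^p$, first for $u\in C_c^1(\Hn)$, and extend the resulting identity by density. As $S_{\lambda,q}=K^{1-p/q}$, we obtain
\begin{align}\label{deficit}
\delta(u)=\int_{\Hn}U^pL(v)\,dV_g-K\Big(\|v\|_{L^q(d\sigma)}^p-\|v\|_{L^p(d\sigma)}^p\Big).
\end{align}
We also need two weighted inequalities. If $U\phi\in\Dp$ and $0$ is a median of $\phi$ with respect to $\sigma$, then
\begin{align}\label{weighted}
\int_{\Hn}U^p|\phi|^p\,dV_g+\|\phi\|_{L^q(d\sigma)}^p\le C\int_{\Hn}U^p|\nabla\phi|^p\,dV_g .
\end{align}
For the first term, use the usual Poincar\'e inequality on a ball of $\sigma$-measure at least $3/4$. Outside this ball use a cut-off and the one dimensional Hardy inequality with the weight $U^p(\sinh r)^{n-1}\approx e^{-\nu r}$. The second term is then bounded by applying \eqref{PS} to $U\phi$.

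\textbf{Step-II:} Suppose that \eqref{stabineq} fails. By Lemma-\ref{compact} and Theorem-\ref{main} there are $u_j=Uv_j\notin\mathcal M$ with
\[
u_j\to U\ \text{ in }\Dp,\qquad \delta(u_j)=o\big(\dist(u_j,\mathcal M)^2\big).
\]
Let $U_x$ be the solution centred at $x$. The functions $x\mapsto\int u_jU_x^{q-1}dV_g$ converge uniformly to $\int UU_x^{q-1}dV_g$. This limit vanishes at infinity and, by H\"older's inequality, has its only maximum point at $O$. So these functions have maximum points $x_j\to O$. After applying isometries which tend to the identity we may assume $x_j=O$, and then
\begin{align}\label{orth}
\int v_j\,y\theta_i\,d\sigma=0,\qquad 1\le i\le n .
\end{align}
Multiplying by constants which tend to $1$, we may also assume that $1$ is a median of $v_j$. Put
\[
\ve_j^2=\int_{\Hn}U^pL(v_j)\,dV_g,\qquad h_j=\frac{v_j-1}{\ve_j}.
\]
Then $\ve_j>0$, and $\ve_j\to0$ by \eqref{deficit}. By \eqref{Llower} and H\"older's inequality, $\int U^p|\nabla v_j|^pdV_g\le C\ve_j^p$. So \eqref{weighted} gives $\|\nabla(u_j-U)\|_p\le C\ve_j$, whence $\delta(u_j)=o(\ve_j^2)$. It also shows that, along a subsequence, $h_j\to h$ weakly in $W^{1,p}_{\mathrm{loc}}$, almost everywhere, and in $L^1(d\sigma)$.

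\textbf{Step-III:} We expand the last term in \eqref{deficit}. Let $\chi(x)=x\min(|x|^{2/p-1},1)$ and $\phi_j=\chi(v_j-1)$. For each $\eta\in(0,1)$ we have
\[
|\nabla\phi_j|^p\le(2\eta)^p|\phi_j|^p+C_\eta L(v_j).
\]
Indeed, where $|\nabla v_j|\le\eta|v_j-1|$ we have $|\nabla\phi_j|\le2\eta|\phi_j|$. Elsewhere $|\nabla\phi_j|^p\le C_\eta\min(|\nabla v_j|^2,|\nabla v_j|^p)$ and $|v_j|\le1+|\nabla v_j|/\eta$, so \eqref{Llower} applies. For small $\eta$ the first term is absorbed by \eqref{weighted}, and we get
\[
\|\phi_j\|_{L^q(d\sigma)}^p\le C\ve_j^2 .
\]
Thus $\ve_j^{-2}|\phi_j|^p$ is bounded in $L^{q/p}(d\sigma)$, and $\ve_j^{-2}|\phi_j|^q\to0$ in $L^1(d\sigma)$. Both sequences are uniformly integrable. For $t\in\{p,q\}$ we have
\[
\big||1+x|^t-1-tx\big|\le C\big(|\chi(x)|^p+|\chi(x)|^q\big).
\]
By Vitali's theorem $h\in L^2(d\sigma)$ and
\[
\int|v_j|^t\,d\sigma=1+t\ve_j\bar h_j+\frac{t(t-1)}2\ve_j^2\int h^2\,d\sigma+o(\ve_j^2).
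\]
Insert this in \eqref{deficit}. The terms of first order cancel, and $\delta(u_j)=o(\ve_j^2)$ gives
\begin{align}\label{variance}
\frac p2(q-p)\int_{\Hn}U^q(h-\bar h)^2\,dV_g=1 .
\end{align}

\textbf{Step-IV:} Let $\mathcal C\subset\Hn\setminus\{O\}$ be compact, and let $\mathcal C_j$ be the part of $\mathcal C$ where $|v_j-1|+|\nabla v_j|\le\sqrt{\ve_j}$. The measure of $\mathcal C\setminus\mathcal C_j$ tends to zero, so $\mathbf 1_{\mathcal C_j}\nabla h_j\rightharpoonup\nabla h$ in $L^p(\mathcal C)$. Since $y$ is bounded away from zero on $\mathcal C$, Taylor's formula gives, uniformly on $\mathcal C_j$,
\[
\ve_j^{-2}L(v_j)=\Big(\frac p2+o(1)\Big)y^{p-2}\left(|\nabla h_j|^2+(p-2)(\partial_rh_j)^2\right).
\]
Using weak lower semicontinuity and then enlarging $\mathcal C$, we obtain $\frac p2\mathcal E(h)\le1$. In view of \eqref{variance}, equality holds in Theorem-\ref{gap}. By \eqref{orth}, $h$ is orthogonal to every $y\theta_i$, so $h$ is constant. This contradicts \eqref{variance} and proves \eqref{stabineq}.

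Finally, let $0\ne h\in C_c^\infty(\Hn\setminus\{O\})$ and $u_t=U(1+th)$. Then $\delta(u_t)=O(t^2)$ as $t\to0$. Near $U$ the set $\mathcal M$ is a $C^1$ submanifold of $L^p(\Hn)$, and $Uh$ is not tangent to it. By the Poincar\'e inequality $\dist(u_t,\mathcal M)\ge c|t|$ in $\Dp$, so the exponent $2$ is optimal.
\end{proof}

\section{Existence and nonexistence}\label{existence}

In this section $q=p^\ast$. The role of the condition $n\ge p^2$ is the same as in the Euclidean Brezis--Nirenberg problem, see \cite{BN,Egnell}.

\begin{proof}[Proof of Theorem-\ref{exist}]
\textbf{Step-I:} If $S_{\lambda,p^\ast}<S_p$, a solution exists by Theorem-\ref{DSthm}(iii). Conversely, suppose that a solution exists. Then $\lambda>0$ by the same theorem. By Step-II of the proof of Theorem-\ref{main} there is also a solution for some $\lambda'\in(0,\lambda)$, and it is an extremal. Using it as a test function for $\lambda$, we get
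\[
S_{\lambda,p^\ast}<S_{\lambda',p^\ast}\le S_p .
\]
The function $\lambda\mapsto S_{\lambda,p^\ast}$ is nonincreasing and upper semicontinuous, and equals $S_p$ at $0$. So the set where it is smaller than $S_p$ has the form $(\lambda_\ast,\lm)$.

\textbf{Step-II:} Let $n\ge p^2$ and $\lambda>0$. We use the usual test functions; compare \cite[Theorem 6.4]{DS} and \cite{DGLL,Sarkar}. Let $V=c(1+r^{p'})^{-\frac{n-p}p}$ have unit norm in $L^{p^\ast}(\R^n)$, and let $u_\ve=\eta(r)\ve^{-\frac{n-p}p}V(r/\ve)$ with a fixed cut-off $\eta$. Put $t=\frac{n-p}{p-1}\ge p$. Since $r\le\sinh r=r(1+O(r^2))$,
\[
\|\nabla u_\ve\|_p^p\le S_p+O\big(\ve^t+\ve^2|\log\ve|\big),\qquad \|u_\ve\|_{p^\ast}^p\ge1-O(\ve^t).
\]
On the other hand $\|u_\ve\|_p^p\ge c\ve^p$ if $t>p$, and $\|u_\ve\|_p^p\ge c\ve^p|\log\ve|$ if $t=p$. As $p<2$, this term dominates the errors. So $S_{\lambda,p^\ast}<S_p$, and $\lambda_\ast=0$.

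\textbf{Step-III:} Let $n<p^2$. Since $\alpha\to\frac{n-1}{p-1}>\frac np$ as $\lambda\to0$, we may restrict attention to those $\lambda\le\lm/2$ for which $p\alpha>n$. Let $U$ be a solution. By \eqref{Pprime} with $\kappa=1$ and $k=n$,
\[
\big((\sinh r)^nU^p(P+\mu)\big)'=n(\sinh r)^nU^p(\mu\coth r-w).
\]
The function being differentiated vanishes at $0$ and at $\infty$. Hence
\begin{align}\label{poh}
\int_0^\infty(\sinh r)^nU^pw\,dr=\gamma\lambda\int_0^\infty(\sinh r)^{n-1}\cosh r\;U^p\,dr .
\end{align}
We compare the two integrals, with constants depending only on $n$ and $p$. Consider the flux
\[
\Phi(r)=(\sinh r)^{n-1}|U'|^m=\int_0^r(\sinh t)^{n-1}U^m(\lambda+z)\,dt .
\]
Since $U$ decreases, this formula gives $w\ge cz$ for $r\ge1$. As \eqref{slow} never holds for $U$, it follows that $w\ge c$ for $r\ge1$.

Next let $H(r)=\int_r^\infty(\sinh t)^{-\frac{n-1}{m}}dt$. We have $|U'|=\Phi^{1/m}|H'|$, and $U\ge\Phi^{1/m}H$ because $\Phi$ increases. Thus $U/H$ is nondecreasing. The function $r^{n-1}H^p$ is integrable near $0$ since $n<p^2$. Therefore
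\[
\int_0^1(\sinh r)^{n-1}\cosh r\;U^p\,dr\le C\,U(1)^p\le C'\int_1^2U^p\,dr .
\]
So the integral on the right of \eqref{poh} is at most a constant times the one on the left. This gives $\lambda\ge c(n,p)>0$, and hence $\lambda_\ast>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} Adimurthi and S.~L. Yadava, An elementary proof of the uniqueness of positive radial solutions of a quasilinear Dirichlet problem, \emph{Arch. Rational Mech. Anal.} 127 (1994), 219--229.

\bibitem{AH} W. Allegretto and Y.~X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.

\bibitem{BGKM} M. Bhakta, D. Ganguly, D. Karmakar and S. Mazumdar, Sharp quantitative stability of Poincar\'e--Sobolev inequality in the hyperbolic space and applications to fast diffusion flows, arXiv:2207.11024.

\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

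\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{CFR} G. Ciraolo, A. Figalli and A. Roncoroni, Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones, \emph{Geom. Funct. Anal.} 30 (2020), 770--803.

\bibitem{Coffman} C.~V. Coffman, Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions, \emph{Arch. Rational Mech. Anal.} 46 (1972), 81--95.

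\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro and B. Sciunzi, Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\mathbb R^N$, \emph{Adv. Math.} 265 (2014), 313--335.

\bibitem{DGLL} A.~X. Do, D. Ganguly, N. Lam and G. Lu, Optimal AB-program for Poincar\'e--Sobolev and logarithmic Sobolev inequalities on hyperbolic spaces, arXiv:2611.01161.

\bibitem{DS} R. Dutta and K. Sandeep, Symmetry for a quasilinear elliptic equation in Hyperbolic space, arXiv:2306.14187.

\bibitem{Egnell} H. Egnell, Existence and nonexistence results for $m$-Laplace equations involving critical Sobolev exponents, \emph{Arch. Rational Mech. Anal.} 104 (1988), 57--77.

\bibitem{ET} L. Erbe and M. Tang, Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball, \emph{J. Differential Equations} 138 (1997), 351--379.

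\bibitem{FZ} A. Figalli and Y.~R.-Y. Zhang, Sharp gradient stability for the Sobolev inequality, \emph{Duke Math. J.} 171 (2022), 2407--2459.

\bibitem{GS} D. Ganguly and K. Sandeep, Nondegeneracy of positive solutions of semilinear elliptic problems in the hyperbolic space, \emph{Commun. Contemp. Math.} 17 (2015), 1450019.

\bibitem{Kwong} M.~K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{KL} M.~K. Kwong and Y. Li, Uniqueness of radial solutions of semilinear elliptic equations, \emph{Trans. Amer. Math. Soc.} 333 (1992), 339--363.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145 and 223--283.

\bibitem{MS} G. Mancini and K. Sandeep, On a semilinear elliptic equation in $\mathbb H^n$, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 7 (2008), 635--671.

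\bibitem{Nagumo} M. Nagumo, \"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen, \emph{Proc. Phys.-Math. Soc. Japan (3)} 24 (1942), 551--559.

\bibitem{Nguyen} V.~H. Nguyen, The sharp Poincar\'e--Sobolev type inequalities in the hyperbolic spaces $\mathbb H^n$, \emph{J. Math. Anal. Appl.} 462 (2018), 1570--1584.

\bibitem{PV} A. Pistoia and G. Vaira, Nondegeneracy of the bubble for the critical $p$-Laplace equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021), 151--168.

\bibitem{Sarkar} U. Sarkar, A blow-up and compactness approach to the $L^p$-Poincar\'e--Sobolev inequality on $\mathbb H^n$, arXiv:2612.18166.

\bibitem{Sciunzi} B. Sciunzi, Classification of positive $\mathcal D^{1,p}(\mathbb R^N)$-solutions to the critical $p$-Laplace equation in $\mathbb R^N$, \emph{Adv. Math.} 291 (2016), 12--23.

\bibitem{SW} N. Shioji and K. Watanabe, A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$, \emph{J. Differential Equations} 255 (2013), 4448--4475.

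\bibitem{Vetois} J. V\'etois, A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations, \emph{J. Differential Equations} 260 (2016), 149--161.

\end{thebibliography}

\end{document}
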